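\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bS}{\overline{S}}
\newcommand{\tr}{\mathsf{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The theorems of Auslander and Noether\\ for preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for Auslander's theorem to hold for a finite group of graded automorphisms of the preprojective algebra of any non-Dynkin quiver. For an outer action in the wild case, it holds exactly when the invariants are finitely generated, and this bounds the order of the subgroup fixing the preprojective relation. For groups fixing the relation, we also determine when the invariants form a path algebra. Finally, the invariants of a finite group of graded automorphisms of a non-noetherian quadratic Artin--Schelter regular algebra of dimension $2$ form a free algebra of infinite rank, unless the group is scalar or is generated by the negative of a reflection of order $2$. These results extend work of Barahona Kamsvaag and Gaddis \cite{BaGa} on dihedral groups in type $\widetilde A$, and build on Demonet's computation of the skew group algebra \cite{De}.
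\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Throughout, $k$ is an algebraically closed field of characteristic $0$ and $G$ is a finite group. When $G$ acts on a $k$-algebra $\Lambda$, we write $\Lambda^G$ for the algebra of invariants and $\Lambda G$ for the skew group algebra, in which $ga = g(a)g$ for $g \in G$ and $a \in \Lambda$. The space $\Lambda$ is a $(\Lambda G, \Lambda^G)$-bimodule, which gives the \emph{Auslander map}
$$\gamma : \Lambda G \longrightarrow \End_{\Lambda^G}(\Lambda).$$
For a linear group acting on a polynomial ring, $\Lambda^G$ is finitely generated by Noether's theorem, and $\gamma$ is bijective if $G$ contains no pseudo-reflection by Auslander's theorem \cite{Au}. The latter is what makes the skew group algebra relevant to the McKay correspondence. We study both statements for preprojective algebras, which are not noetherian in general.

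It costs nothing to allow an arbitrary non-degenerate relation. Let $I$ be a finite set, $R = \prod_{i \in I} k e_i$, and let $M$ be a finite-dimensional $R$-bimodule. For $i, j \in I$, let $r_{ij} \in e_i M e_j \otimes_k e_j M e_i$ be a non-degenerate tensor, that is, one which identifies each factor with the dual of the other. Put
$$r_i = \sum_{j \in I} r_{ij}, \qquad r = \sum_{i \in I} r_i, \qquad \Lambda = T_R(M)/(r),$$
and grade $\Lambda$ by placing $M$ in degree $1$. The symmetric matrix $A = (\dim e_i M e_j)$ is viewed as the adjacency matrix of a graph, and $\rho$ denotes its spectral radius. Unless otherwise stated, the graph is connected and $\rho \geq 2$. We call $\Lambda$ \emph{wild} if $\rho > 2$. There are two main examples.
\begin{itemize}
\item The preprojective algebra $\Lambda_Q$ of a connected non-Dynkin quiver $Q$. It is wild unless $Q$ is an extended Dynkin quiver.
\item The algebra $T(V)/(r)$, where $r \in V \otimes V$ is non-degenerate and $\rho = \dim V \geq 2$. These are the quadratic Artin--Schelter regular algebras of dimension $2$, if no growth condition is imposed, and they are noetherian only for $\dim V = 2$ \cite{Zh}.
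\end{itemize}

From now on $G$ acts on $\Lambda$ by graded automorphisms. It permutes $I$, and $G_i$ denotes the stabilizer of $i$. We do not assume that $G$ fixes $r$. The action is called \emph{outer} if no $g \neq 1$ acts as conjugation by a unit of $R$. When $I$ has one element, this just means that the action is faithful. Let $e = \frac{1}{|G|} \sum_{g \in G} g$.

Let $X$ be the set of isomorphism classes of simple left $RG$-modules, with representatives $L_x$. As in \cite{De}, its elements are the pairs $(i, \sigma)$, where $i$ runs over representatives of the orbits of $G$ in $I$ and $\sigma$ over the irreducible representations of $G_i$. Let $E \subset X$ be the set of pairs for which $\sigma$ is trivial, and let $J = X \setminus E$. Finally, let $B_{xy}$ be the multiplicity of $L_x$ in $M \otimes_R L_y$. Thus $B$ is the adjacency matrix of the quiver of $\Lambda G$, which is given explicitly by \cite[theorem 1]{De}.

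Our first result holds for every action.

\begin{thm}\label{th1}
The Auslander map is bijective if and only if $\Lambda G/(e)$ is finite-dimensional.
\end{thm}

For noetherian Cohen--Macaulay algebras, criteria of this kind are due to Bao, He and Zhang \cite{BaHeZh}. The noetherian regular algebras of dimension $2$ with one vertex are treated in \cite{ChKiWaZh} and \cite{Cr}. The new case of theorem \ref{th1} is the wild one. There, Auslander's theorem turns out to be equivalent to Noether's.

\begin{thm}\label{th2}
Suppose that $\Lambda$ is wild. The following are equivalent:
\begin{enumerate}
\item $\Lambda^G$ is a finitely generated algebra;
\item $\Lambda$ is a finitely generated right $\Lambda^G$-module.
\end{enumerate}
If the action is outer, they are also equivalent to:
\begin{enumerate}
\item[(3)] the Auslander map is bijective.
\end{enumerate}
\end{thm}

A reflection acting on $k[x,y]$ shows that the last equivalence fails for $\rho = 2$.

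When $G$ fixes $r$, the matrix $B$ is symmetric and everything can be read off the graph that it defines on $X$. By a \emph{path algebra} we mean the tensor algebra over $R^G$ of a positively graded bimodule, possibly of infinite dimension.

\begin{thm}\label{th3}
Suppose that $G$ fixes $r$, and let $\Gamma$ be the full subgraph with vertex set $J$.
\begin{enumerate}
\item The Auslander map is bijective if and only if every connected component of $\Gamma$ has spectral radius $< 2$.
\item The algebra $\Lambda^G$ is a path algebra if and only if every connected component of $\Gamma$ has spectral radius $\geq 2$ and every vertex of $E$ has a neighbour in $J$. In this case, its arrows are counted, according to their ends and degrees, by the matrix
$$t B_{EE} + t^2 \left( B_{EJ} (1 - t B_{JJ} + t^2)^{-1} B_{JE} - 1 \right).$$
\end{enumerate}
\end{thm}

For $\Lambda = \Lambda_Q$, the graph on $X$ underlies the quiver $Q'$ of \cite[theorem 2]{De}, and its connected subgraphs of spectral radius $<2$ are the Dynkin ones.

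We deduce three corollaries. The first one makes theorem \ref{th1} explicit in the tame case. If $L$ is a simple $\Lambda$-module, let $G_L$ be the group of those $g \in G$ for which there is $u_g \in \GL(L)$ with $u_g(a l) = g(a) u_g(l)$ for all $a \in \Lambda$ and $l \in L$. For finite-dimensional $L$, the operator $u_g$ is unique up to a scalar.

\begin{cor}\label{c1}
Let $\Lambda = \Lambda_Q$ for an extended Dynkin quiver $Q$. The Auslander map is bijective if and only if, for every simple module $L$ with $ML \neq 0$, the operators $u_g$ with $g \in G_L$ are linearly independent.
\end{cor}

The invariants of these algebras were studied by Weispfenning \cite{We}, and the Auslander map was studied in \cite{BaGa} for dihedral actions in type $\widetilde A$. The second corollary says that, in the wild case, finite generation is rare and there are no reflection groups.

\begin{cor}\label{c2}
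Suppose that $\Lambda$ is wild and that the action is outer.
\begin{enumerate}
\item If $\Lambda^G$ is finitely generated, the stabilizer of $r$ in $G$ has order less than $\frac{2\rho - 2}{\rho - 2} |I|$.
\item The right $\Lambda^G$-module $\Lambda$ is finitely generated and projective if and only if $G$ acts freely on $I$.
\end{enumerate}
\end{cor}

With one vertex we obtain a complete classification.

\begin{cor}\label{c3}
Let $\Lambda = T(V)/(r)$ with $\dim V \geq 3$, and let $G \subset \GL(V)$ be a finite group which preserves the line $kr$.
\begin{enumerate}
\item If $G$ consists of scalars, or if $|G| = 2$ and $\dim V^G = 1$, then $\Lambda^G$ is finitely generated and the Auslander map is bijective.
\item In all other cases, $\Lambda^G$ is a free algebra of infinite rank and the Auslander map is not bijective.
\end{enumerate}
\end{cor}

For the free algebra $T(V)$ itself, the invariants are free by a theorem of Lane \cite{La} and Kharchenko \cite{Kh}, and they are finitely generated only for scalar groups \cite{DiFo}. In corollary \ref{c3} the invariants are free although $\Lambda$ has global dimension $2$.

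We do not treat actions which are not graded. Also, if $\Lambda$ is wild with several vertices and $G$ does not fix $r$, we give no criterion more explicit than theorems \ref{th1} and \ref{th2}.

\section{Two examples}\label{ex}

Let $Q$ have one vertex and two loops, so that
$$\Lambda = k\langle x_1, y_1, x_2, y_2 \rangle / ([x_1, y_1] + [x_2, y_2]).$$
Let $G = \Z/2\Z$ fix $x_1, y_1$ and change the signs of $x_2, y_2$. Then $X$ has two elements and all four entries of $B$ are equal to $2$. The graph $\Gamma$ has spectral radius $2$, and indeed $\Lambda G/(e) \simeq k[x_1, y_1]$. By theorem \ref{th3}, the Auslander map is not bijective and $\Lambda^G$ is free, with generators counted by
$$2t + t^2\left(\frac{4}{(1-t)^2} - 1\right) = 2t + 3t^2 + 8t^3 + 12 t^4 + \cdots.$$
One can take $x_1$, $y_1$ and the elements $u x_1^a y_1^b v$ with $u, v \in \{x_2, y_2\}$ and $a, b \geq 0$, leaving out $y_2 x_2$. This agrees with Molien's formula, by which the Hilbert series of $\Lambda^G$ is
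$$\frac12 \left( \frac{1}{1 - 4t + t^2} + \frac{1}{1 + t^2} \right) = \left( (1-t)^2 - \frac{4t^2}{(1-t)^2} \right)^{-1} = 1 + 2t + 7t^2 + 28t^3 + \cdots.$$

Now let $Q$ be the star with five arrows pointing to its centre, for which $\rho = \sqrt5$. The subgroups of $\mathfrak S_5$ permute the arms. These actions are outer and fix $r$.

For $G = \Z/5\Z$, the graph on $X$ is again a star with five arms. Its centre comes from the orbit of the five outer vertices of $Q$, and its ends come from the characters of $G$. So $\Gamma$ consists of four isolated vertices, the Auslander map is bijective and $\Lambda^G$ is finitely generated.

For $G = \mathfrak S_5$, the graph on $X$ is the part of Young's graph formed by the partitions of $4$ and $5$, and $E = \{(4), (5)\}$. The graph $\Gamma$ contains the cycle with successive vertices
$$(3,1), \quad (3,2), \quad (2,2), \quad (2,2,1), \quad (2,1,1), \quad (3,1,1).$$
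Hence the Auslander map is not bijective and $\Lambda^G$ is not finitely generated. Nor is $\Lambda^G$ a path algebra, because the only neighbour of $(5)$ is $(4)$.

\section{Proofs of the main results}

\subsection{Preliminaries}\label{prel}
Modules are right modules unless otherwise stated. A subscript $+$ denotes the part of positive degree. By the \emph{socle} of a module $N$ we mean $\{n \in N \mid nM = 0\}$, and similarly for left modules. Graded modules are bounded below, so Nakayama's lemma applies to them and they have minimal projective resolutions.

Let $\cR = \bigoplus_i k r_i$. Write $r = \sum_a a \otimes a'$, where $a$ runs over a union of bases of the spaces $e_i M e_j$. By non-degeneracy, the elements $a'$ also form a basis of $M$. Consider the complexes
\begin{equation}\label{koszul}
\begin{gathered}
0 \to \Lambda \otimes_R \cR \to \Lambda \otimes_R M \to \Lambda \to R \to 0, \\
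0 \to \cR \otimes_R \Lambda \to M \otimes_R \Lambda \to \Lambda \to R \to 0.
\end{gathered}
\end{equation}
As for any quadratic algebra, they are exact except possibly at their first terms. The first map of the first complex sends $x \otimes r$ to $\sum_a xa \otimes a'$, so it is injective exactly when the right socle of $\Lambda$ is zero. The same holds for the second complex and the left socle.

For a connected quiver $Q$ we use two known facts. If $Q$ is Dynkin, then $\Lambda_Q$ is finite-dimensional (see \cite{Ri}). If not, its matrix Hilbert series is $(1 - At + t^2)^{-1}$ \cite{EtEu}, so the complexes \eqref{koszul} are exact by a count of dimensions. In the next lemma we drop the assumption $\rho \geq 2$.

\begin{lem}\label{l1}
If $\rho < 2$, then $\Lambda$ is finite-dimensional. If $\rho \geq 2$, then its left and right socles are zero.
\end{lem}

\begin{proof}
Let $\widehat\Lambda$ be the category with objects $(i,m) \in I \times \Z$ in which the morphisms from $(i,m)$ to $(j,n)$ are $e_i \Lambda_{n-m} e_j$. It is generated by a copy of $e_i M e_j$ for each step $(i,m) \to (j,m+1)$, with one relation $r_i$ for each object $(i,m)$. This relation puts the space for $(i,m) \to (j,m+1)$ in duality with the space for $(j,m+1) \to (i,m+2)$. Choose bases for $m = 0$, and then take dual bases successively in both directions. The resulting presentation shows that $\widehat\Lambda$ depends only on $A$, up to isomorphism.

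Let $Q$ be the quiver on $I \times \{0,1\}$ with $A_{ij}$ arrows from $(i,0)$ to $(j,1)$. The same choice of bases shows that $\widehat{\Lambda_Q}$ consists of two copies of $\widehat\Lambda$. Each component of $Q$ has spectral radius $\rho$, so it is Dynkin exactly when $\rho < 2$. Both assertions depend only on $\widehat\Lambda$, so they follow from the corresponding ones for $\Lambda_Q$.
\end{proof}

Assume again that $\rho \geq 2$, so that the complexes \eqref{koszul} are projective resolutions of $R$. For a module $N$, they show that $\Tor^\Lambda_\bullet(N,R)$ and $\Ext_\Lambda^\bullet(R,N)$ are computed by the same complex of three terms, with differentials $n \mapsto (na)_a$ and $(n_a)_a \mapsto \sum_a n_a a'$. Therefore
$$\Ext^p_\Lambda(R,N) \simeq \Tor^\Lambda_{2-p}(N,R).$$

Put $S = \Lambda G$, graded with $G$ in degree $0$. The algebra $S_0 = RG$ is semisimple. As $S$ is a free Frobenius extension of $\Lambda$, every $S$-module $N$ satisfies $\Tor^S_p(N,S_0) \simeq \Tor_p^\Lambda(N,R)$ and $\Ext^p_S(N,S) \simeq \Ext^p_\Lambda(N,\Lambda)$. We obtain:
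\begin{enumerate}
\item[(a)] $\Hom_S(S_0,S) = \Ext^1_S(S_0,S) = 0$;
\item[(b)] a graded module over $\Lambda$ or $S$ with zero socle has projective dimension at most $1$.
\end{enumerate}

Let $\fa = SeS$, $\bS = S/\fa$ and $C = eSe$. The map $a \mapsto ae$ identifies $\Lambda^G$ with $C$ and $\Lambda$ with $Se$, and then $\gamma$ is the map $S \to \End_C(Se)$ given by left multiplication.

The space $eL_x$ has dimension $1$ for $x \in E$ and is zero otherwise. Hence we can choose orthogonal primitive idempotents $\epsilon_x \in S_0$ with $S_0 \epsilon_x \simeq L_x$ and $e = \sum_{x \in E} \epsilon_x$. We have $B_{xy} = \dim \epsilon_x S_1 \epsilon_y$.

The group $G$ preserves $\cR$, which is the kernel of $M \otimes_R M \to \Lambda_2$. The functor $\cR \otimes_R -$ is an autoequivalence of the category of left $S_0$-modules. Its matrix $P$ is therefore a permutation matrix, say $P_{x,\tau x} = 1$. The functor $M^* \otimes_R -$ is adjoint to $M \otimes_R -$, so its matrix is the transpose $B^\tr$. By non-degeneracy, contraction is an equivariant isomorphism $\cR \otimes_R M^* \to M$. Hence
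\begin{equation}\label{sym}
B = P B^\tr.
\end{equation}
Transposing gives $B^\tr = B P^{-1}$. So $B$ commutes with $P$ and with $B^\tr$.

For $x \in X$, let $N_x$ be the $C$-module $\epsilon_x S e$, and let $h_x(t)$ be the Hilbert series of $N_x / N_x C_+$. Thus $h_x = 1$ for $x \in E$, and $Se$ is a finite direct sum of modules $N_x$. Tensoring the second complex of \eqref{koszul} with $k[G]$, and multiplying by $\epsilon_x$ on the left and by $e$ on the right, gives exact sequences of $C$-modules
\begin{equation}\label{mesh}
0 \to N_{\tau x}(-2) \to \bigoplus_{y \in X} N_y(-1)^{B_{xy}} \to (N_x)_+ \to 0.
\end{equation}
The last term is $N_x$ if $x \in J$, and $\epsilon_x C_+$ if $x \in E$. We also note:
\begin{enumerate}
\item[(c)] if $\epsilon_x \bS$ is finite-dimensional, then $N_x$ is finitely generated.
\end{enumerate}
Indeed, for large $m$ we then have $\epsilon_x S_m e = \epsilon_x \fa_{m-1} S_1 e \subset N_x C_+$.

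\subsection{Proof of theorem \ref{th1}}
We start with the usual reduction to the vanishing of two $\Ext$ groups (compare \cite{Bu}). By adjunction, $\End_C(Se) \simeq \Hom_S(Se \otimes_C eS, S)$, and $\gamma$ is the composite
$$S \longrightarrow \Hom_S(\fa, S) \longrightarrow \Hom_S(Se \otimes_C eS, S).$$
The second map is injective, being induced by the surjection $Se \otimes_C eS \to \fa$. The kernel $K$ of this surjection satisfies $Ke = 0$, so it is an $\bS$-module.

Suppose that $\bS$ is finite-dimensional. Then every $\bS$-module has a finite filtration whose factors are $S_0$-modules. By (a), the groups $\Hom_S(\bS,S)$, $\Ext^1_S(\bS,S)$ and $\Hom_S(K,S)$ vanish. So both maps above are bijective.

Conversely, suppose that $\gamma$ is bijective. Then so is the first map, whence
$$\Hom_\Lambda(\bS,\Lambda) = \Ext^1_\Lambda(\bS,\Lambda) = 0.$$
Let $F$ be the sum of the finite-dimensional graded $\Lambda$-submodules of $\bS$, and let $N = \bS/F$. As $\Lambda$ has zero socle, $\Hom_\Lambda(F,\Lambda) = 0$. It follows that $\Hom_\Lambda(N,\Lambda) = \Ext^1_\Lambda(N,\Lambda) = 0$.

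If $s \in \bS$ is homogeneous and $sM \subset F$, then $s\Lambda$ is finite-dimensional, because $M$ is. So $N$ has zero socle, and (b) gives $\Ext^p_\Lambda(N,\Lambda) = 0$ for all $p$. Since $R$ has a finite resolution by finitely generated projective modules, $\Hom_\Lambda(N,R) = 0$. Thus $N = 0$ by Nakayama's lemma. Finally $\bS = F$ is finitely generated over $\Lambda$, so it is finite-dimensional. \qed

\subsection{Proof of theorem \ref{th2}}\label{prth2}
Write $\rho = \mu + \mu^{-1}$ with $\mu > 1$. Let $w$ be the positive eigenvector of $A$ with $\sum_i w_i^2 = 1$. Being unique, it is $G$-invariant. The matrix Hilbert series $H(t)$ of $\Lambda$ is $(1 - At + t^2)^{-1}$, so $w^\tr H(t) w = (1 - \rho t + t^2)^{-1}$. Hence $\dim S_m = O(\mu^m)$.

Define a positive vector $u$ by
$$u_x = \sum_{i \in I} w_i \dim e_i L_x.$$
Then $B^\tr u = \rho u$ and $Pu = u$, and so $Bu = \rho u$ by \eqref{sym}. The following lemma takes the place of the noetherian property.

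\begin{lem}\label{l2}
Let $Y \subset X$ be a connected component of the quiver with matrix $B$, and restrict $B$, $P$ and $u$ to $Y$. Let $v(t) = \sum_{m \geq 0} v_m t^m$, with $v_m \in \N^Y$ and $v_m = O(\mu^m)$. Suppose that one coordinate of $v(t)$ is a polynomial and that, coordinatewise,
$$v_m - B v_{m-1} + P v_{m-2} \geq 0 \quad \text{for all large } m.$$
Then $v(t)$ is a polynomial. The same holds with $B^\tr$ and $P^\tr$ in place of $B$ and $P$.
\end{lem}

\begin{proof}
The transposed pair also satisfies \eqref{sym} and has the eigenvector $u$, so it is enough to prove the first statement. Put $\Delta(t) = 1 - Bt + Pt^2$. It preserves the line through $u$ and its orthogonal complement $u^\perp$.

We claim that $\Delta(1/\mu)$ is invertible on $u^\perp$. The normal matrices $B$ and $P$ commute, so they are simultaneously diagonalizable over $\mathbb C$. Let $z$ be a common eigenvector, with eigenvalues $\lambda$ and $p$, such that $\Delta(1/\mu) z = 0$. Then $\lambda = \mu + p/\mu$, while \eqref{sym} gives $\lambda = p \overline\lambda = p\mu + 1/\mu$. Hence $p = 1$ and $\lambda = \rho$. So $z$ is an eigenvector of the irreducible non-negative matrix $B + B^\tr$ for its spectral radius $2\rho$. By the Perron--Frobenius theorem it is a multiple of $u$, which proves the claim.

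Let $d(t) = \Delta(t) v(t)$ and $a(t) = \sum_m a_m t^m = u^\tr v(t)$, and let $t$ increase to $1/\mu$. The function
$$u^\tr d(t) = (1 - \mu t)(1 - t/\mu)\, a(t)$$
remains bounded, since $a_m = O(\mu^m)$. Almost all coefficients of $d(t)$ are non-negative and $u$ is positive, so $d(t)$ remains bounded. By the claim, so does the projection of $v(t)$ to $u^\perp$. One coordinate of $v(t)$ is bounded and no coordinate of $u$ vanishes, so the projection of $v(t)$ to the line through $u$ is bounded too. Thus $\sum_m a_m \mu^{-m}$ converges, and $a_m = o(\mu^m)$.

Put $b_m = a_m - a_{m-1}/\mu$. For large $m$ we have
$$b_m - \mu b_{m-1} = a_m - \rho a_{m-1} + a_{m-2} \geq 0.$$
As $b_m = o(\mu^m)$, this forces $b_m \leq 0$ for large $m$. Hence $a_m$ tends to $0$. Since $v_m \in \N^Y$, it is eventually zero.
\end{proof}

Suppose that (1) holds, so that $C_+/C_+^2$ is finite-dimensional. Let $v_m$ be the vector of the coefficients of $t^m$ in the series $h_x$. Applying the right exact functor $- \otimes_C C_0$ to \eqref{mesh} gives $B v_{m-1} \leq v_m + P v_{m-2}$ for large $m$. On a component of $X$ which meets $E$, one of the $h_x$ is equal to $1$, so all of them are polynomials by lemma \ref{l2}. On the other components $N_x = 0$. So every $N_x$ is finitely generated, which is (2).

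If (2) holds, then \eqref{mesh} shows that $C_+$ is a finitely generated right ideal, which gives (1). Moreover (3) implies (2), by theorem \ref{th1} and (c).

Suppose now that the action is outer. We check that $X$ is connected. A component of $X$ gives a non-zero idempotent $z = \sum_g z_g g$ of $S_0$ which is central in $S$. So $a z_g = z_g g(a)$ for all $a \in \Lambda$. If $e_j z_g \neq 0$ and $0 \neq a \in e_i M e_j$, then $0 \neq a z_g = e_i z_g g(a)$, and so $e_i z_g \neq 0$. As $I$ is connected, each $z_g$ is zero or a unit of $R$. The action being outer, $z_g = 0$ for $g \neq 1$. Thus $z = 1$.

It remains to deduce (3) from (2). Generators of the $C$-module $Se$ generate $\fa$ as a right ideal. Hence $\Tor^S_p(\bS, S_0)$ is finite-dimensional for $p = 0, 1$. Let $v_m = (\dim \bS_m \epsilon_x)_{x \in X}$. Computing these $\Tor$ groups with the first complex of \eqref{koszul} and taking Euler characteristics, we find for large $m$ that
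$$(v_m - B^\tr v_{m-1} + P^\tr v_{m-2})_x = \dim \Tor_2^S(\bS, S_0)_m \epsilon_x \geq 0.$$
The coordinates of $v_m$ indexed by $E$ vanish. By lemma \ref{l2}, $\bS$ is finite-dimensional, and theorem \ref{th1} gives (3). \qed

\subsection{Proof of theorem \ref{th3}}
We begin with an obstruction which does not require $G$ to fix $r$.

\begin{lem}\label{l3}
Let $D \subset X$ be non-empty and $\tau$-stable. Suppose that, for each $y \in D$, the spaces $\epsilon_y \bS$ and $\bS \epsilon_y$ are finite-dimensional and $B_{yz} = 0$ for all $z \notin D \cup E$. Then $C$ is not a path algebra.
\end{lem}

\begin{proof}
Let $y \in D$, and take $m$ so large that $\epsilon_y S_m$ and $S_m \epsilon_y$ lie in $\fa$. Both socles of $S$ are zero. So $\epsilon_y S_m \neq 0$, which shows that $N_y \neq 0$. Likewise, if $0 \neq n \in N_y$, then $S_m n \neq 0$, and hence $e S_{\leq m} n \neq 0$. Left multiplication by a homogeneous basis of $e S_{\leq m}$ therefore embeds $N_y$ in a free $C$-module. By (c), $h_y$ is a non-zero polynomial.

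If $C$ were a path algebra, it would be hereditary. Then $(N_y)_+$ would be projective and \eqref{mesh} would split for $x = y$. So the polynomial
$$t \sum_{z \in D \cup E} B_{yz} h_z - t^2 h_{\tau y}$$
would have non-negative coefficients. This fails when $y \in D$ is chosen so that $h_{\tau y}$ has the largest possible degree.
\end{proof}

Suppose now that $G$ fixes $r$, so that $\tau$ is the identity. We use the Morita reduction of \cite[section 3]{De}, which works in the same way for any non-degenerate $r$. We have $S = T_{S_0}(S_1)/(r)$, and $r$ commutes with $S_0$. Contraction with $r$ is a morphism of bimodules $\Hom_{S_0}(S_1, S_0) \to S_1$. It is bijective, because it is obtained from the isomorphism $\Hom_R(M,R) \to M$ by applying $S_0 \otimes_R -$. So, for $\epsilon = \sum_x \epsilon_x$, the algebra $\epsilon S \epsilon$ is given by a non-degenerate relation as in section \ref{intro}, with adjacency matrix $B$.

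Factoring out $e$ deletes the vertices of $E$. Hence $\bS$ is graded Morita equivalent to a product of algebras of this kind, one for each component of $\Gamma$. Part (1) follows from theorem \ref{th1} and lemma \ref{l1}.

The conditions in (2) are necessary. Indeed, lemma \ref{l3} applies when $D$ is a component of $\Gamma$ of spectral radius $<2$, and also when $D$ is a single vertex of $E$ with no neighbour in $J$.

Suppose conversely that they hold. By lemma \ref{l1}, $\bS$ has zero socle, so $\fa$ is a projective $S$-module by (b). It is generated by $\fa e$, so it is a direct sum of shifts of modules $\epsilon_x S$ with $x \in E$. Therefore $Se = \fa e$ is a projective $C$-module, and so is every $N_y$.

Take $x \in E$ and a neighbour $y \in J$. The first map of \eqref{mesh} sends the generator $\epsilon_x$ of $N_x = \epsilon_x C$ to an element with a non-zero component in $\epsilon_y S_1 \epsilon_x \subset N_y$. This component is not in $N_y C_+$, since $N_y$ vanishes in degree $0$. So this map between graded projective modules is injective modulo $C_+$, and it splits. Thus $C_+$ is projective.

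Let $W$ be a graded $C_0$-bimodule complement of $C_+^2$ in $C_+$. The multiplication $W \otimes_{C_0} C \to C_+$ is a projective cover, hence an isomorphism, and so $C \simeq T_{C_0}(W)$. The matrix Hilbert series of $C$ is the block indexed by $E \times E$ in $(1 - Bt + t^2)^{-1}$. Its inverse is the Schur complement
$$1 - t B_{EE} + t^2 - t^2 B_{EJ} (1 - t B_{JJ} + t^2)^{-1} B_{JE}.$$
This inverse is also $1$ minus the matrix Hilbert series of $W$, which gives the formula. \qed

\subsection{Proof of corollary \ref{c1}}
The algebra $\Lambda_Q$ is a finite module over its centre $Z$, which is the coordinate ring of a Kleinian singularity or of the plane \cite{CrHo}. So $S$ is finite over its finitely generated central subalgebra $Z^G$, and all simple modules are finite-dimensional. The graded $Z^G$-algebra $\bS$ is finite-dimensional if and only if $Z^G_+$ kills all its simple modules. A simple module is killed by $Z^G_+$ if and only if it is killed by $S_+$, because $S/Z^G_+ S$ is finite-dimensional and graded. By theorem \ref{th1}, $\gamma$ is thus bijective if and only if $eN \neq 0$ for every simple left $S$-module $N$ with $MN \neq 0$.

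By Clifford theory, these modules $N$ are the simple summands of the semisimple modules $S \otimes_\Lambda L$, where $L$ is simple and $ML \neq 0$. No simple summand of $S \otimes_\Lambda L$ is killed by $e$ if and only if $\End_S(S \otimes_\Lambda L)$ acts faithfully on $e(S \otimes_\Lambda L) \simeq L$. This endomorphism algebra has a basis formed by the maps $s \otimes l \mapsto s g^{-1} \otimes u_g(l)$ with $g \in G_L$, and they act on $L$ as the operators $u_g$. \qed

\subsection{Proof of corollary \ref{c2}}
Condition (2) of theorem \ref{th2} passes from $G$ to its subgroups. For (1) we may therefore assume that $G$ fixes $r$. Let $u$ and $w$ be as in section \ref{prth2}, and put $s = \sum_{i \in I} w_i^2/|G_i|$. Since $u_{(i,\sigma)} = w_i [G:G_i] \dim \sigma$, the restrictions of $u$ to $E$ and $J$ satisfy
$$\|u_E\|^2 = |G|\, s \quad \text{and} \quad \|u_J\|^2 = |G|(1-s).$$
If $J$ is empty, then $G$ acts freely on $I$ and the bound is clear. Otherwise $B_{JJ}$ has spectral radius $< 2$ by theorems \ref{th2} and \ref{th3}, so that
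$$(\rho - 2) \|u_J\|^2 < u_J^\tr (\rho - B_{JJ}) u_J = u_E^\tr B_{EJ} u_J \leq \rho \|u_E\|^2.$$
This gives $s > (\rho - 2)/(2\rho - 2)$. On the other hand $|G_i| \geq |G|/|I|$ for all $i$, so $s \leq |I|/|G|$. Part (1) follows.

For (2), note that $G$ acts freely on $I$ if and only if $E = X$, that is, if and only if $SeS = S$. In that case $Se$ is finitely generated and projective over $C$ by Morita theory. Conversely, suppose that $Se$ is finitely generated and projective. Then $\gamma$ is bijective by theorem \ref{th2}, so $\Hom_C(Se, C) = eS$. The dual basis lemma now gives $1 \in SeS$. \qed

\subsection{Proof of corollary \ref{c3}}
Let $d = \dim V$. The action is outer, $X$ is the set of irreducible representations of $G$, and $B$ is the McKay matrix of $V$.

If $G$ is scalar, deleting the trivial representation from the McKay quiver leaves no oriented cycle, so $\bS$ is finite-dimensional. Suppose that $G = \{1,g\}$ and $\dim V^G = 1$. The two eigenspaces of $g$ have different dimensions, so $g(r) \neq -r$ and $g$ fixes $r$. Here $B_{JJ}$ is the matrix $(1)$. Part (1) thus follows from theorems \ref{th1}, \ref{th2} and \ref{th3}.

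For part (2), it is enough to prove that $\Lambda^G$ is free on homogeneous generators. Indeed, lemma \ref{l3} with $D = X$ then shows that $\bS$ is infinite-dimensional, and theorems \ref{th1} and \ref{th2} give the other assertions.

\smallskip
\emph{First case: $G$ fixes $r$.} As $G \neq 1$, the trivial representation has a neighbour in $J$. By theorem \ref{th3}, we have to exclude a component $D$ of $\Gamma$ of spectral radius $< 2$. Let $v = (\dim L_y)_{y \in D}$, and let $V_D$ be the sum of the isotypic components of $V$ indexed by $D$. Comparing dimensions in $V \otimes L_y$ gives
$$(d-2)\|v\|^2 < v^\tr (d - B_{DD}) v = \dim V_D \leq d.$$
Hence $\|v\|^2 \leq 2$, and $D$ consists of one or two characters. The diagonal entries of $B_{DD}$ are then equal to $\dim V^G$.

If $D$ has two elements, the bound on the spectral radius forces $B_{DD} = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$. Then $2d - 2 \leq d$, which is false. If $D = \{y\}$, then $\dim V^G \leq 1$ and $V = V^G \oplus V_D$. As $V$ is self-dual and faithful, $y$ has order $2$ and $|G| = 2$. So $G$ is one of the groups of part (1), contrary to our assumption.

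\smallskip
\emph{Second case: $G$ does not fix $r$.} The scalars in $G$ and the stabilizer of $r$ are two proper subgroups, so some $g \in G$ lies in neither. We first show that the invariants of $H = \langle g \rangle$ are free. Write the characters of $H$ additively, let $V = \bigoplus_\omega V_\omega$ be the weight decomposition, and let $\chi \neq 0$ be the weight of $r$. View $r$ as a bilinear form on $V^* = \bigoplus_\omega V_\omega^*$. It pairs $V_\omega^*$ with $V_{\chi - \omega}^*$.

There are weights $\omega \neq \omega'$ and non-zero forms $\alpha \in V_\omega^*$, $\beta \in V_{\omega'}^*$ such that
\begin{equation}\label{iso}
r(\alpha,\alpha) = r(\alpha,\beta) = r(\beta,\alpha) = 0.
\end{equation}
To see this, we distinguish three situations.
\begin{itemize}
\item Some weight $\omega$ has $2\omega \neq \chi$, and there is a weight $\omega' \notin \{\omega, \chi - \omega\}$. Then any $\alpha$ and $\beta$ will do.
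\item The only weights are $\omega$ and $\omega' = \chi - \omega \neq \omega$. Both have multiplicity $d/2 \geq 2$. As $k$ is algebraically closed, we can choose $\alpha$ so that $r(\alpha,-)$ and $r(-,\alpha)$ are proportional on $V^*_{\omega'}$. Take $\beta$ in their kernel.
\item Every weight has $2\omega = \chi$. As $H$ is cyclic and not scalar, there are exactly two weights. One of them has multiplicity at least $2$. Take $\alpha$ isotropic of that weight, and $\beta$ of the other weight.
\end{itemize}
Note also that $r(\beta,\beta) = 0$ if $\omega' = 0$, because $\chi \neq 0$.

The algebra $\Lambda H$ is given by a quiver whose vertices are the characters $\lambda$ of $H$. The arrows from $\lambda$ to $\lambda + \eta$ form a basis of $V_\eta$, and one copy $r_\lambda$ of the relation starts at each vertex. The algebra $\Lambda^H$ is spanned by the paths from $0$ to $0$.

Put $\alpha_\lambda = \alpha$ for $\lambda \neq -\omega$, and $\alpha_{-\omega} = \beta$. At each vertex $\lambda$, choose the basis of outgoing arrows so that exactly one of them, $a_\lambda$, lies outside $\ker \alpha_\lambda$. The end $\lambda'$ of $a_\lambda$ is never $0$. Moreover $r(\alpha_\lambda, \alpha_{\lambda'}) = 0$, by \eqref{iso} and the remark on $r(\beta,\beta)$. Order the arrows so that $a_\lambda$ is the largest one leaving $\lambda$, and order paths by length and then lexicographically. The leading term of $r_\lambda$ is then a path $a_\lambda b_\lambda$ with $b_\lambda \neq a_{\lambda'}$.

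These leading terms have no overlaps. By the diamond lemma \cite{Be}, the paths containing none of them form a basis of $\Lambda H$. No leading term has $0$ as its middle vertex. So the basis paths from $0$ to $0$ form a free monoid, generated by those which do not meet $0$ in between. Hence $F = \Lambda^H$ is a free algebra.

We pass from $H$ to $G$ by the argument of Lane and Kharchenko. Identify $C$ with $\Lambda^G \subset F$. The graded right ideal $C_+ F$ of $F$ is free, and it has a basis $(c_j)$ consisting of homogeneous elements of $C_+$. Write $c \in C_+$ as $\sum_j c_j f_j$ with $f_j \in F$. Averaging over $G$ in $\Lambda$, we may replace each $f_j$ by an element of $C$. Thus $C_+ = \bigoplus_j c_j C$ is a free $C$-module with basis $(c_j)$, which means that $C$ is the free algebra on the $c_j$. \qed

\end{document}
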